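# Streaming Ellipsoidal Rounding with John's Constant in Random Order

Claude

*Autonomous unpublished manuscript*

## Abstract

John's theorem gives every convex polytope in $\mathbb R^d$ an ellipsoidal rounding with factor $d$. Known one-pass algorithms lose a further factor that grows with the aspect ratio of the polytope or with the bit length of its vertices. We show that this loss disappears when the points arrive in random order. For every fixed $\varepsilon>0$, one pass and $\mathrm{poly}(d)$ space give the factor $(1+\varepsilon)d$, which is optimal including the leading constant. Neither the factor nor the space depends on the aspect ratio or on the length of the stream. It suffices that an inverse-polynomial fraction of the stream, at its beginning, be random.

We also obtain the factor $O(d/\gamma)$ with $\widetilde O(d^{2+\gamma})$ space, and convex hull coresets of polynomial size with factor $1+\varepsilon d$.

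## 1 Introduction

Let $z_1,z_2,\dots\in\mathbb R^d$ arrive one at a time, and let $Z_t=\operatorname{conv}\{z_1,\dots,z_t\}$. We want a small description of $Z_t$, computed in one pass with little memory. Following Makarychev, Manoj and Ovsiankin [MMO23], we study two kinds of description.

**Problem 1 (Ellipsoidal rounding).** Find a center $c$, an origin-centered ellipsoid $\mathcal E$, and a small factor $\rho$ such that
$$c+\rho^{-1}\mathcal E\subseteq Z_t\subseteq c+\mathcal E .$$

**Problem 2 (Convex hull approximation).** Find a small set $W\subseteq\{z_1,\dots,z_t\}$, a center $c\in\operatorname{conv}W$, and a small factor $\rho$ such that
$$Z_t\subseteq c+\rho\,(\operatorname{conv}W-c).$$

The benchmark for Problem 1 is $\rho=d$. John's theorem [Joh48] shows that it is always attainable, and a simplex shows that nothing better is. The algorithm of [MMO23] has factor $O(d\log\kappa)$, where $\kappa$ is an aspect ratio. That paper also proves a nearly matching lower bound for *monotone* algorithms, whose outer ellipsoid never releases a point that it has covered.

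We ask whether John's bound can be reached when the data are arbitrary but their order is not. Call a stream *exchangeable* if its distribution is invariant under permutations. This covers a worst-case multiset in uniformly random order, as well as independent samples from any distribution.

### 1.1 Our contributions

We work in the real number model, assume $d\ge2$, and measure space in words. Throughout, $\varepsilon,\delta\in(0,1)$. Except in Theorem 4, the algorithms are not told the length of the stream.

**Theorem 1.** *There is a one-pass algorithm with the following guarantee for exchangeable streams. At any fixed time $t$, with probability at least $1-\delta$, it solves Problem 1 with*
$$\rho\le(1+\varepsilon)d .$$
*Its space, its time per point, and its time to produce an answer are at most $(d/\varepsilon)^{O(\varepsilon^{-12})}\delta^{-3}$.*

If a constant factor may be lost, the resources come close to the $O(d^2)$ space and $\widetilde O(nd^2)$ time of [MMO23].

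**Theorem 2.** *Let $r\ge2$ be an integer. For some $G=O(1+\log_r(d/\delta))$, there is a one-pass algorithm with the following guarantee for exchangeable streams. At any fixed time $t$, with probability at least $1-\delta$, it solves Problem 1 with $\rho=O(Gd)$. If $Z_t$ is full-dimensional, the volume of $\mathcal E$ is also within $O(G)^{d/2}$ of the minimum volume of an enclosing ellipsoid. For the symmetric polytope $\operatorname{conv}\{\pm z_i\}$, the factor is $O(\sqrt{Gd})$.*

*The space is $O(\delta^{-1}rG\,d^2\log d)$. Processing $n$ points and answering once takes time $O(nd^2)+\mathrm{poly}(d,r,1/\delta)\log^2n$.*

For constant $\delta$, taking $r=\lceil d^\gamma\rceil$ with $0<\gamma\le 1$ gives factor $O(d/\gamma)$ in space $\widetilde O(d^{2+\gamma})$. Taking $r=2$ gives factor $O(d\log d)$ in space $\widetilde O(d^2)$.

For coresets we get below the factor $d$.

**Theorem 3.** *There is a one-pass algorithm with the following guarantee for exchangeable streams. At any fixed time $t$, with probability at least $1-\delta$, it solves Problem 2 with $\rho\le1+\varepsilon d$. The size of $W$, the space, and the time per point are at most $(d/\varepsilon)^{O(\varepsilon^{-8})}\delta^{-3}$.*

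Finally, almost all of the stream may be ordered adversarially.

**Theorem 4.** *Let $n$ and $\beta\in(0,1]$ be known. Suppose that the first $\lceil\beta n\rceil$ points are drawn uniformly without replacement from an arbitrary $n$-point multiset, and that the remaining points follow in adversarial order. Then Theorems 1 and 3 hold for $t=n$, with the resource bounds multiplied by $\mathrm{polylog}(2/\beta)/\beta$.*

All four theorems use randomness in the order. They do not improve the known bounds for fully adversarial streams. Unlike those of [MMO23], our algorithms may fail with probability $\delta$, and our coresets may drop points that they selected earlier.

### 1.2 Related work and open questions

**Streaming roundings.** For symmetric polytopes, factors of the form $O(\sqrt{d\log\kappa})$ are due to [MMO22] and to Woodruff and Yasuda [WY22], with different notions of $\kappa$. General polytopes are treated in [MMO23]. For integer inputs, [WY22] and [MMO23] replace $\log\kappa$ by a term of the order of the bit length. Woodruff and Yasuda [WY25] approximate the John ellipsoid using several passes. We know of no earlier one-pass algorithm that achieves $O(d)$ for Problem 1 in polynomial space, even in random order.

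**Random-order streams.** Blum, Braverman, Kumar, Lang and Yang [BBKLY18] approximate planar convex hulls in random order. Gohda and Kakimura [GK19] use random order to remove the condition number from online spectral approximation. Spectral approximation controls a sum over the points, whereas a rounding must control their maximum.

**Offline approximation.** Khachiyan [Kha96] computes a $(1+\varepsilon)d$ rounding in polynomial time. Offline, polytopes with factor $\varepsilon d$ and $O_\varepsilon(d)$ vertices are known to exist [Nas19]. The content of Theorem 3 is that a polynomial-size one can be found in one pass. See [HR26] for limits on such approximations.

**Borrowed tools.** That a solution computed from a random sample has few violators is the principle behind Clarkson's algorithms [Cla95, GW01]. Stopping an online learner at a random time is a standard device [HW95]. Initialization by successive projections appears in [KY05], and the rank-one update of Section 6 is a fixed-step form of Khachiyan's.

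**Open questions.** Can Theorem 1 be proved with space $f(\varepsilon)\,\mathrm{poly}(d)$? Is $(1+\varepsilon)\sqrt d$ attainable for symmetric polytopes?

## 2 Summary of Techniques

A streaming algorithm discards a point because it lies in some region, which we call a *filter*. The final ellipsoid has to cover every discarded point. Earlier algorithms cover all the filters they have ever used, and the number of essentially different filters grows with the aspect ratio.

### 2.1 Two filters suffice

Suppose that from $L$ random points we can learn a filter that misses a fresh point with probability $\mathrm{poly}(d)/L$. At time $t$, consider a filter $F$ learned around time $t/\mathrm{poly}(d)$ and a filter $F'$ learned around time $t/2$. Only $\mathrm{poly}(d)$ later points miss $F$, so we can store them. The points that arrived before $F$ was ready are lost. However, they are so few that $F'$, learned independently of them, probably contains them all. Every other filter can be forgotten.

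### 2.2 Filters that cost almost nothing

If $F$ and $F'$ are ellipsoids, covering each of them costs about $d$ in the final factor. To obtain the constant $1$, we use filters of the form
$$W+\eta d\,\mathcal E,\qquad\text{where } W \text{ is a small set of stored points and } c+\mathcal E\subseteq\operatorname{conv}W .$$
The points of $W$ can be passed to an offline rounding algorithm. The remaining error is only $\eta d$ times an inscribed ellipsoid, and it changes the factor by $O(\eta^{2/3}d)$.

Here is why such filters should exist. Let the unit ball be the largest ellipsoid in a convex body $K$. John's theorem gives $O(d^2)$ contact points $u_i$ with weights $w_i$ of total $d$, and each $x\in K$ satisfies
$$x=-\sum_iw_i(1-\langle x,u_i\rangle)u_i\in-d\operatorname{conv}\{u_i\}.$$
By Maurey's sampling argument [Pis81], $K$ is covered by $d^{O(1/\eta^2)}$ balls of radius $\eta d$.

We need an algorithmic version, which is Claim 4.2. It turns any large, well-separated set of points into an inscribed ellipsoid of twice the volume. An online procedure therefore errs only polynomially often per doubling.

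### 2.3 Removing the aspect ratio

It remains to bound the number of doublings. Before learning a filter, we use $d$ blocks of the stream to find a region that contains almost all points and whose volume is at most $d^{O(d)}$ times that of a simplex of stream points. Inside this region, only $O(d\log d)$ doublings are possible.

## 3 Preliminaries

### 3.1 Notation

For a compact convex set $K$, let $h_K(y)=\max_{x\in K}\langle x,y\rangle$. Containment of such sets is equivalent to the pointwise inequality between their support functions.

Ellipsoids are centered at the origin and may be degenerate. For $P\succeq0$, the ellipsoid $\mathcal E(P)$ has support function $\sqrt{y^\top Py}$. We write $\|x\|_{\mathcal E}=\inf\{s>0:x\in s\mathcal E\}$ and $\|x\|$ for the Euclidean norm. Volumes are taken in the relevant affine subspace.

### 3.2 Geometry

**Claim 3.1** ([Kha96]). *For $k$ points in $\mathbb R^d$ and $\theta>0$, a rounding of their convex hull with factor $(1+\theta)d$ can be computed in $O(kd^2(\theta^{-1}+\log d+\log\log k))$ operations.*

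We apply this within the affine hull of the points. We also use the following standard fact, which is checked on a regular simplex and extended by affine invariance.

**Claim 3.2.** *Let $\Delta$ be an $m$-simplex with vertices $p_0,\dots,p_m$ and centroid $c$, where $m\ge1$. For $P=\frac1{m(m+1)}\sum_i(p_i-c)(p_i-c)^\top$, we have $c+\mathcal E(P)\subseteq\Delta\subseteq c+m\,\mathcal E(P)$.*

### 3.3 Learners

**Definition 3.3.** A *learner* is given $L$, reads $x_1,\dots,x_L$ once, and outputs a set $F$, its *filter*. It has *error constant* $\Lambda$ if
$$\Pr[x\notin F]\le\Lambda/L$$
whenever $(x_1,\dots,x_L,x)$ is exchangeable.

Suppose we run a learner on a fixed interval of $L$ positions of an exchangeable stream. Then the bound applies to the point at every other position, **earlier or later**. We also use repeatedly that, conditioned on some entries of an exchangeable sequence, the others remain exchangeable.

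**Claim 3.4.** *Let $(x_1,\dots,x_\ell,x)$ be exchangeable and let $Q$ be a fixed set. Let $F_k$ be a set determined by $x_1,\dots,x_k$. Suppose that $x_{k+1}\in Q\setminus F_k$ always holds for at most $T$ values of $k$. If $\tau$ is independent and uniform in $\{0,\dots,\ell-1\}$, then $\Pr[x\in Q\setminus F_\tau]\le T/\ell$.*

*Proof.* Exchanging $x$ with $x_{k+1}$ gives $\Pr[x\in Q\setminus F_k]=\Pr[x_{k+1}\in Q\setminus F_k]$. Average over $k$. ∎

## 4 Streaming Ellipsoidal Rounding

This section proves Theorem 1. Fix $\eta\in(0,1]$.

### 4.1 A bounding region

**Algorithm 4.1.** Read one point $p_0$, and set $A_0=\{p_0\}$ and $Q_0=\mathbb R^d$. For $i=1,\dots,d$, do the following.

1. Give a point $x$ the score $\operatorname{dist}(x,A_{i-1})$ if $x\in Q_{i-1}$, and the score $0$ otherwise.
2. Read a block of $\ell$ new points. Let $p_i$ have the largest score in the block, and call this score $h_i$.
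3. Set $Q_i=\{x\in Q_{i-1}:\operatorname{dist}(x,A_{i-1})\le h_i\}$.
4. If $h_i=0$, stop. Otherwise set $A_i=\operatorname{aff}\{p_0,\dots,p_i\}$.

Let $Q$ be the last $Q_i$. Let $m$ be the number of positive $h_i$, and let $\Delta=\operatorname{conv}\{p_0,\dots,p_m\}$.

**Claim 4.1.** *The set $Q$ is convex, $\Delta\subseteq Q\subseteq A_m$, and $\operatorname{vol}Q\le2^m m!\operatorname{vol}\Delta$. A further exchangeable point lies outside $Q$ with probability at most $d/\ell$.*

*Proof.* Distance to an affine subspace is a convex function, so $Q$ is convex. For $1\le i\le m$, the point $p_i$ lies in $Q_{i-1}$, is at distance $h_i$ from $A_{i-1}$, and lies in all later subspaces. Also $p_0$ lies in every $A_i$. Hence $\Delta\subseteq Q$. If $m<d$, the constraint with $h_{m+1}=0$ forces $Q\subseteq A_m$.

Orthonormalize $p_1-p_0,\dots,p_m-p_0$ in this order. The $i$-th coordinate of $x-p_0$ has absolute value at most $h_i$ for every $x\in Q$. Thus $\operatorname{vol}Q\le2^m\prod_ih_i=2^mm!\operatorname{vol}\Delta$.

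A point of $Q_{i-1}\setminus Q_i$ has a strictly larger score than every point of block $i$. Conditioned on the earlier blocks, this has probability at most $1/(\ell+1)$. Sum over the at most $d$ blocks. ∎

### 4.2 Growing an inscribed ellipsoid

Define
$$\sigma=\frac{\eta^2}{128},\quad \mu=\frac{\sigma^2}2,\quad k=\Big\lceil\frac{2^{18}d}{\sigma^3}\Big\rceil,\quad s=\Big\lceil\frac{2^{16}}{\mu^2}\Big\rceil,\quad N=(4k)^{s+1}.$$
Then $N=(d/\eta)^{O(\eta^{-8})}$.

**Claim 4.2.** *Let $K$ be a compact convex set of dimension $m$, where $1\le m\le d$. Let $c+\mathcal E\subseteq K$ be an $m$-dimensional ellipsoid. Suppose we are given either*

*(a) a point $x\in K$ with $\|x-c\|_{\mathcal E}>16d$, or*

*(b) $N$ points of $K\cap(c+16d\,\mathcal E)$ whose pairwise distances in $\|\cdot\|_{\mathcal E}$ exceed $\eta d$.*

*Then, in time $\mathrm{poly}(N)$, we can compute $c'+\mathcal E'\subseteq K$ with $\operatorname{vol}\mathcal E'\ge2\operatorname{vol}\mathcal E$.*

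*Proof.* After an affine change of coordinates, $c=0$ and $\mathcal E$ is the unit ball of $\mathbb R^m$.

**Case (a).** Let $\theta=1/(2d)$. The set $K$ contains
$$(1-\theta)\mathcal E+\theta[0,x]=\tfrac\theta2x+(1-\theta)\mathcal E+\tfrac\theta2[-x,x].$$
Since $a+b\ge\sqrt{a^2+b^2}$ for $a,b\ge0$, this set contains a translate of $\mathcal E\big((1-\theta)^2I+\tfrac{\theta^2}4xx^\top\big)$. The volume ratio is at least $(1-\theta)^{m-1}\theta\|x\|/2\ge\frac12\cdot4=2$.

**Case (b).** Divide the given points by $d$. They now lie in the ball of radius $16$, with pairwise distances greater than $\eta$.

*Step 1: finding points with small pairwise inner products.* Maintain a subset $A$ of these points and a center $o$. Initially $A$ contains all of them and $o=0$. Call distinct $u,u'\in A$ *neighbors* if $\langle u-o,u'-o\rangle>\mu$.

While some $u\in A$ has at least $|A|/(4k)$ neighbors, replace $A$ by the set of its neighbors and $o$ by $o'=o+\frac\mu{256}(u-o)$. If $A$ was within distance $16$ of $o$, every neighbor $u'$ satisfies
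$$\|u'-o'\|^2\le\|u'-o\|^2-\frac{2\mu^2}{256}+\frac{\mu^2}{256^2}\cdot256=\|u'-o\|^2-\frac{\mu^2}{256}.$$
After $j\le s$ replacements, therefore, $|A|\ge(4k)^{s+1-j}\ge4k$, and all squared distances to $o$ are at most $256-j\mu^2/256$. Since $A$ contains distinct points, the process stops with $j<s$.

At that time, each point together with its neighbors accounts for fewer than $|A|/(4k)+1\le|A|/(2k)$ points. Greedy selection gives $u_1,\dots,u_{2k}$, no two of which are neighbors. The vectors $w_i=u_i-o$ satisfy
$$\|w_i\|\le16,\qquad\langle w_i,w_j\rangle\le\mu\quad(i\ne j).$$

*Step 2: a large zonotope.* Fix a unit vector $y$. Suppose that $a$ indices satisfy $\langle w_i,y\rangle\ge\sigma$. Bounding the norm of the sum of these vectors gives $a^2\sigma^2\le256a+\mu a^2$, so $a\le512/\sigma^2$. The same holds for $-y$.

Let $v_j=(w_{2j-1}-w_{2j})/2$ for $j\le k$, so that $\eta/2\le\|v_j\|\le16$. All but $1024/\sigma^2$ indices satisfy $|\langle v_j,y\rangle|\le\sigma$, and for them $|\langle v_j,y\rangle|\ge\langle v_j,y\rangle^2/\sigma$. For the others, this inequality fails by at most $256/\sigma$. Put $H=\frac d{\sigma k}\sum_jv_jv_j^\top$. By the choice of $k$,
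$$\frac dk\sum_j|\langle v_j,y\rangle|\ge y^\top Hy-\frac{2^{18}d}{\sigma^3k}\ge y^\top Hy-1,\qquad \operatorname{tr}H\ge\frac{d\eta^2}{4\sigma}=32d. \tag{4.1}$$
The Minkowski average of the segments $[du_{2j-1},du_{2j}]$ lies in $K$. It equals $b+\frac dk\sum_j[-v_j,v_j]$, where $b$ is the mean of the points $du_i$. Hence $h_K(y)-\langle b,y\rangle\ge y^\top Hy-1$.

*Step 3: the new ellipsoid.* We also have $h_K(y)\ge1$. Take a convex combination of the two bounds with $\theta=1/(8d)$:
$$h_K(y)-\langle\theta b,y\rangle\ge1-2\theta+\theta\,y^\top Hy\ge\sqrt{y^\top P'y},\qquad P'=(1-2\theta)^2I+2\theta(1-2\theta)H.$$
This holds for every unit $y$, so $\theta b+\mathcal E(P')\subseteq K$. Finally, by (4.1),
$$\det P'\ge(1-2\theta)^{2m}\,(1+2\theta\operatorname{tr}H)\ge\tfrac12\cdot9>4 .$$
The volume has at least doubled. ∎

### 4.3 Learning a filter

**Algorithm 4.2.** The input has $L$ points. If $L<8d$, output $W=\{x_1\}$, $c=x_1$ and $\mathcal E=\{0\}$. Otherwise:

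1. Run Algorithm 4.1 with $\ell=\lfloor(L-1)/(2d)\rfloor$, reserving the first $1+d\ell$ points for it. Let $\ell'=L-1-d\ell$.
2. Set $W=\{p_0,\dots,p_m\}$ and $S=\varnothing$. Let $c+\mathcal E$ be the inner ellipsoid of Claim 3.2, or $\{p_0\}$ if $m=0$.
3. Draw $\tau$ uniformly from $\{0,\dots,\ell'-1\}$. Among the next $\tau$ points, call $x$ an *error* if $x\in Q$ and $x\notin S+\eta d\,\mathcal E$. On each error:
   - Add $x$ to $S$ and to $W$.
   - If $\|x-c\|_{\mathcal E}>16d$ or $|S|=N$, replace $c+\mathcal E$ using Claim 4.2 with $K=\operatorname{conv}W$, and then empty $S$.
4. Ignore the remaining points and output $(W,c,\mathcal E)$.

In both cases, the filter is $F=W+\eta d\,\mathcal E$.

**Claim 4.3.** *Algorithm 4.2 is a learner with error constant $\Lambda=(d/\eta)^{O(\eta^{-8})}$. It always satisfies $|W|\le\Lambda$ and $c+\mathcal E\subseteq\operatorname{conv}W$. Its space and time per point are $\mathrm{poly}(\Lambda)$.*

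*Proof.* Suppose $L\ge8d$. The ellipsoid changes only when $S$ is emptied. So the points of $S$ have pairwise distances greater than $\eta d$ in the current norm. All but possibly the newest lie in $c+16d\,\mathcal E$. Thus Claim 4.2 applies whenever it is invoked, and throughout
$$c+\mathcal E\subseteq\operatorname{conv}W\subseteq Q.$$

If $m=0$, there is at most one error. Otherwise, by Claims 3.2 and 4.1, the volume of $Q$ is at most $2^mm!\,m^m\le(2d^2)^d$ times the initial volume of $\mathcal E$. There are therefore at most $d\log_2(2d^2)$ replacements. On every input sequence, the number of errors is at most
$$T=N\big(1+d\log_2(2d^2)\big).$$

We have $\ell\ge L/(4d)$ and $\ell'\ge L/4$. Condition on the points reserved for Step 1 and apply Claim 3.4 to the sets $S+\eta d\,\mathcal E$. Since $S\subseteq W$, Claim 4.1 then gives
$$\Pr[x\notin F]\le\frac d\ell+\frac T{\ell'}\le\frac{4d^2+4T}L .$$
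Take $\Lambda=4d^2+4T$. For $L<8d$ the required bound is trivial, since $\Lambda/L\ge1$. ∎

### 4.4 General algorithm

Let *epoch* $j\ge0$ consist of the positions in $[2^j,2^{j+1})$. Set $G=\lceil\log_2(8\Lambda/\delta)\rceil$.

**Algorithm 4.3.**

1. In each epoch $j$, run a fresh copy of Algorithm 4.2 to obtain a filter $F_j$.
2. During epochs $j+1,\dots,j+G$, put every point outside $F_j$ on a list $X_j$. Stop adding points if the list reaches length $\lceil2^{G+2}\Lambda/\delta\rceil$.
3. Delete $F_j$ and $X_j$ when epoch $j+G$ is over.

The algorithm also stores the first $2^G$ points, so queries at times $t<2^G$ can be answered offline. Altogether it stores $O(G\Lambda^2/\delta^2)$ points and $O(G)$ ellipsoids.

**Claim 4.4.** *Let $t$ lie in epoch $J\ge G$. With probability at least $1-\delta$,*
$$\{z_1,\dots,z_t\}\subseteq F_{J-1}\cup F_{J-G}\cup X_{J-G}.$$

*Proof.* Let $j=J-G$. Each of the fewer than $2^{J+1}$ points between epoch $j$ and time $t$ misses $F_j$ with probability at most $\Lambda/2^j$. The expected number of misses is at most $2^{G+1}\Lambda$. By Markov's inequality, $X_j$ holds all of them except with probability $\delta/2$.

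The remaining points have positions below $2^{j+1}$. Since $G\ge2$, these positions are outside epoch $J-1$. By a union bound, the probability that any of these points misses $F_{J-1}$ is at most
$$2^{j+1}\cdot\frac\Lambda{2^{J-1}}=\frac{4\Lambda}{2^G}\le\frac\delta2 .\qquad ∎$$

Let $W$ be the union of $X_{J-G}$ and the point sets of the two filters. Let $c_1+\mathcal E_1$ and $c_2+\mathcal E_2$ be their ellipsoids. Write
$$K=\operatorname{conv}W,\qquad \bar c=\tfrac12(c_1+c_2),\qquad b(y)=\sqrt{h_{\mathcal E_1}(y)^2+h_{\mathcal E_2}(y)^2}.$$
Since $K$ contains the Minkowski average of the two ellipsoids,
$$h_K(y)-\langle\bar c,y\rangle\ge\tfrac12\,b(y). \tag{4.2}$$
On the event of Claim 4.4,
$$h_K(y)\le h_{Z_t}(y)\le h_K(y)+\eta d\,b(y). \tag{4.3}$$

*Proof of Theorem 1.* Let $\theta=\varepsilon/8$ and run Algorithm 4.3 with $\eta=\theta^{3/2}/3$. To answer a query, use Claim 3.1 to compute
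$$c_0+\frac{\mathcal E_0}{(1+\theta)d}\subseteq K\subseteq c_0+\mathcal E_0 .$$
Let $a=h_{\mathcal E_0}$. Output the center $c=(1-\theta)c_0+\theta\bar c$ and the ellipsoid $\mathcal E$ defined by
$$h_{\mathcal E}^2=(1+\theta)^3a^2+(1+\theta^{-1})\,\eta^2d^2\,b^2 .$$
The right side is a positive semidefinite quadratic form, so this is an ellipsoid.

**Outer containment.** Since $\bar c\in K\subseteq c_0+\mathcal E_0$, we have $\langle c_0-c,y\rangle\le\theta a(y)$. By (4.3),
$$h_{Z_t}(y)-\langle c,y\rangle\le(1+\theta)a(y)+\eta d\,b(y)\le h_{\mathcal E}(y).$$
The last step uses $(u+v)^2\le(1+\theta)u^2+(1+\theta^{-1})v^2$.

**Inner containment.** Combining the inner ellipsoid of $K$ with (4.2) gives
$$h_K(y)-\langle c,y\rangle\ge\frac{1-\theta}{(1+\theta)d}\,a(y)+\frac\theta2\,b(y).$$
Let $\rho=d\,(1+\theta)^{5/2}/(1-\theta)$. Since $\rho\ge d$ and $\eta\sqrt{1+\theta^{-1}}\le\theta/2$,
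$$\rho\big(h_K(y)-\langle c,y\rangle\big)\ge(1+\theta)^{3/2}a(y)+\eta d\sqrt{1+\theta^{-1}}\;b(y)\ge h_{\mathcal E}(y).$$
Hence $c+\rho^{-1}\mathcal E\subseteq K\subseteq Z_t$.

**Approximation factor.** The function $(1+\theta)^{5/2}/(1-\theta)$ is convex on $[0,1/8]$. It equals $1$ at $0$ and is less than $2$ at $1/8$. So $\rho\le(1+8\theta)d=(1+\varepsilon)d$.

**Space and time.** We have $\Lambda=(d/\varepsilon)^{O(\varepsilon^{-12})}$. Each point is processed by one learner and tested against at most $G$ filters. A query runs Claim 3.1 on $O(\Lambda^2/\delta^2)$ points. The stated bounds follow. ∎

## 5 Forming Small Coresets (Theorems 3 and 4)

*Proof of Theorem 3.* Run Algorithm 4.3 with $\eta=\varepsilon/2$, and output $W$ and $\bar c$. By (4.3) and (4.2),
$$h_{Z_t}(y)-\langle\bar c,y\rangle\le(1+2\eta d)\big(h_K(y)-\langle\bar c,y\rangle\big).$$
This is the required containment. The resource bounds follow from $\Lambda=(d/\varepsilon)^{O(\varepsilon^{-8})}$. ∎

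*Proof of Theorem 4.* It suffices to replace Claim 4.4. Let
$$L_2=\lfloor\beta n/2\rfloor,\qquad L_1=\lfloor\delta L_2/(2\Lambda)\rfloor .$$
If $L_1=0$, then $n=O(\Lambda/(\beta\delta))$ and we store the whole stream.

Otherwise, learn $F$ from the first $L_1$ points and $F'$ from the next $L_2$ points. Among the points after position $L_1$, store those that miss $F$, up to $\lceil32\Lambda^2/(\beta\delta^2)\rceil$ of them.

Both learners read only the random prefix. So neither the filters nor the number of misses depends on the order of the rest, and we may analyze a uniformly random order. The expected number of misses of $F$ is at most $n\Lambda/L_1\le16\Lambda^2/(\beta\delta)$. The list therefore overflows with probability at most $\delta/2$. One of the first $L_1$ points misses $F'$ with probability at most $L_1\Lambda/L_2\le\delta/2$.

Outside these events, (4.2) and (4.3) hold, and the proofs of Theorems 1 and 3 apply unchanged. ∎

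## 6 Rounding in Nearly Quadratic Space (Theorem 2)

In the general case, represent $z$ by the vector $v=(z,1)\in\mathbb R^D$, where $D=d+1$. In the symmetric case, take $v=z$ and $D=d$.

A *moment matrix* is a matrix $M=\sum_iw_iv_iv_i^\top$, where the $v_i$ are stream vectors, $w_i\ge0$, and $\sum_iw_i\le1$. We store only $M$. Define
$$\ell_M(v)=\inf\{\lambda\ge0:vv^\top\preceq\lambda M\},\qquad F(M)=\{v:\ell_M(v)\le6D\}.$$
Thus $\ell_M(v)=v^\top M^+v$ for $v$ in the range of $M$, and $\ell_M(v)=\infty$ otherwise. Determinants are taken on the range.

### 6.1 The update rule

An *update* with a vector $v\notin F(M)$ in the range of $M$ replaces $M$ by $(1-\theta)M+\theta vv^\top$, where $\theta=1/(2D)$. It multiplies $\det M$ by at least
$$(1-\theta)^D\big(1+\theta\,\ell_M(v)\big)\ge\tfrac12\cdot4=2 .$$

Given a finite set $V$ of vectors, choose *pivots* $b_1,\dots,b_m$ greedily until they span $V$. The pivot $b_j$ is the vector of $V$ farthest from $\operatorname{span}(b_1,\dots,b_{j-1})$, with ties broken lexicographically. Call its distance $h_j$. Set
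$$Q(V)=\{v\in\operatorname{span}V:\operatorname{dist}(v,\operatorname{span}(b_1,\dots,b_{j-1}))\le h_j\text{ for all }j\},\qquad C(V)=\sum_jb_jb_j^\top .$$
Note that $V\subseteq Q(V)$.

**Claim 6.1.** *Let $M_0$ be a moment matrix. Start from $M=\frac12(M_0+C(V)/D)$, and make updates with vectors from $F(M_0)\cup Q(V)$. Then at most $T=D\log_2(12D^4)$ updates are possible.*

*Proof.* All these vectors lie in the range of the starting matrix. Write $C=C(V)$. Let $q_j$ be the Gram–Schmidt orthonormalization of the pivots, and let $Y=D^2\sum_jh_j^2q_jq_j^\top$.

Every $v\in Q(V)$ has $|\langle v,q_j\rangle|\le h_j$ for all $j$, so $vv^\top\preceq Y/D$. In particular, $C\preceq Y$. Also $\det Y=D^{2m}\det C$.

Write $Y-C$ as a sum of positive semidefinite rank-one terms, and add them to $C$ one at a time. Adding $uu^\top$ to a matrix $X$ multiplies its determinant by $1+\ell_X(u)$. Since $\ell_{M_0+X}(u)\le\ell_X(u)$, we get
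$$\det(M_0+Y)\le D^{2D}\det(M_0+C).$$
Every matrix in the process is $\preceq6D(M_0+Y)$, and the starting matrix is $\succeq(M_0+C)/(2D)$. So the determinant grows by a factor of at most $(6D\cdot D^2\cdot2D)^D$. Each update at least doubles it. ∎

### 6.2 The learner

**Algorithm 6.1.** Given $L$, set $M_0=0$ and $s=\max(0,\lfloor\log_2L\rfloor-2)$. For $i=1,\dots,s$:

1. Read $2^i$ vectors. Let $V$ be the first $4D$ of them that lie outside $F(M_{i-1})$, or all such vectors if there are fewer.
2. Set $R=F(M_{i-1})\cup Q(V)$ and $M=\frac12(M_{i-1}+C(V)/D)$.
3. Draw $\tau$ uniformly from $\{0,\dots,2^i-1\}$ and read $2^i$ more vectors. Update $M$ with each of the first $\tau$ that lies in $R\setminus F(M)$. Call the result $M_i$.

Output $F(M_s)$. The algorithm reads at most $2^{s+2}\le L$ vectors when $s\ge1$.

**Claim 6.2.** *Algorithm 6.1 uses $O(D^2)$ space and has error constant $\Lambda=16(D+T)=O(d\log d)$.*

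*Proof.* Let $v$ be a further exchangeable vector, and let $p_i=\Pr[v\notin F(M_i)]$. We first show that in round $i$,
$$\Pr[v\notin R]\le\frac{p_{i-1}}4+\frac D{2^i}. \tag{6.1}$$

Condition on the earlier rounds. Among $v$ and the $2^i$ vectors of Step 1, condition also on which ones lie outside $F(M_{i-1})$, and let $k$ be their number. Suppose $v$ is one of them. Then $v$ and the vectors selected for $V$ form an exchangeable family of size $k'=\min(k,4D+1)$.

Consider the greedy procedure on the whole family. If a member is not a pivot, or has a duplicate, then removing it does not change the pivots. In that case it lies in the set $Q(\cdot)$ of the other members. So at most $D$ members lie outside the set $Q(\cdot)$ of the others, and
$$\Pr[v\notin Q(V)\mid\text{the conditioning}]\le\frac D{k'}\le\frac14+\frac Dk .$$
By symmetry, $\mathbb E\big[\mathbf 1\{v\notin F(M_{i-1})\}/k\big]\le1/(2^i+1)$, where $0/0=0$. Taking expectations proves (6.1).

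Claims 6.1 and 3.4 give $\Pr[v\in R\setminus F(M_i)]\le T/2^i$. Hence
$$p_i\le\frac{p_{i-1}}4+\frac{D+T}{2^i}.$$
Since $p_0\le1$, induction gives $p_i\le2(D+T)/2^i$. Finally, $2^s\ge L/8$. The algorithm stores $O(1)$ matrices and $O(D)$ vectors. ∎

### 6.3 From moment matrices to roundings

**Claim 6.3.** *Let $M$ be a moment matrix with $\ell_M(v_i)\le\lambda$ for all $i\le t$. Then $M$ yields a rounding of $Z_t$ with factor $\lambda$. If $Z_t$ is full-dimensional, its outer ellipsoid has volume within $(\lambda/d)^{d/2}$ of the minimum. In the symmetric case, $M$ yields a rounding with factor $\sqrt\lambda$.*

*Proof.* In the symmetric case, $y^\top My\le\max_i\langle z_i,y\rangle^2\le\lambda\,y^\top My$, which is the assertion.

In the general case, divide $M$ by its last diagonal entry. The weights now sum to $1$, and $\ell_M$ has not increased. Let $c$ and $\Sigma$ be the mean and covariance of the resulting distribution on the points. Then $\ell_M(v_i)=1+\|z_i-c\|^2_{\mathcal E(\Sigma)}$, so $Z_t\subseteq c+\sqrt\lambda\,\mathcal E(\Sigma)$.

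Let $y^\top\Sigma y=1$ and let $\xi=\langle z-c,y\rangle$ for $z$ drawn from this distribution. Then $\xi$ has mean $0$ and variance $1$, and $-\sqrt\lambda\le\xi\le h$, where $h=h_{Z_t}(y)-\langle c,y\rangle$. From $\mathbb E[(h-\xi)(\xi+\sqrt\lambda)]\ge0$ we get $h\ge1/\sqrt\lambda$. For directions with $y^\top\Sigma y=0$, we have $h\ge0$ because $c\in Z_t$. Thus $c+\lambda^{-1/2}\mathcal E(\Sigma)\subseteq Z_t$.

If a translate of $\mathcal E(P)$ contains $Z_t$, then $\operatorname{tr}(P^{-1}\Sigma)\le1$. The arithmetic–geometric mean inequality gives $\det\Sigma\le d^{-d}\det P$, which proves the volume bound. ∎

*Proof of Theorem 2.* Let epoch $j\ge0$ consist of the positions in $[r^j,r^{j+1})$. Take $\Lambda$ from Claim 6.2 and set $G=1+\lceil\log_r(4\Lambda/\delta)\rceil$.

**Algorithm.** In epoch $j$, run a fresh copy of Algorithm 6.1 and call its final matrix $M^{(j)}$. Put $M^{(-1)}=0$. Also store the list $X_j$ of vectors of epoch $j$ that lie outside $F(M^{(j-1)})$, up to $\lceil2Gr\Lambda/\delta\rceil$ of them.

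At the end of the epoch, compute a moment matrix $\widetilde M^{(j)}$ with $X_j\subseteq F(\widetilde M^{(j)})$ and delete the list. By Claim 6.1 with $M_0=0$ and $V=X_j$, this takes at most $T$ updates. At a query, compute the same matrix for the current list.

Retain the pairs $(M^{(j-1)},\widetilde M^{(j)})$ only for the last $G$ epochs, including the current one. To answer a query, average these at most $2G$ matrices and apply Claim 6.3.

**Correctness.** Let $t$ lie in epoch $J$. Each list has expected untruncated size at most $r\Lambda$. So, except with probability $\delta/2$, none of the last $G$ lists overflows. The retained filters then cover all points of those epochs.

If $J\ge G$, fewer than $r^{J-G+1}$ earlier points remain. They lie outside epoch $J-1$, whose length is at least $r^J/2$. The probability that one of them misses $F(M^{(J-1)})$ is at most $2\Lambda/r^{G-1}\le\delta/2$.

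With probability at least $1-\delta$, every vector thus lies in one of the retained filters. The average $M$ of the matrices then satisfies $\ell_M(v_i)\le12GD$ for all $i\le t$. Claim 6.3 gives the approximation guarantees.

**Space and time.** We store $O(G)$ matrices and one list, for a total of $O(\delta^{-1}rGd^2\log d)$ words. Each vector undergoes $O(1)$ membership tests and at most one Sherman–Morrison update, at a cost of $O(d^2)$. Over $n$ points there are $O(\log^2n)$ learner rounds, each with $O(d^3)$ setup time. There are also $O(\log n)$ list compressions, each taking time $\mathrm{poly}(d,r,1/\delta)$. ∎

## References

[BBKLY18] A. Blum, V. Braverman, A. Kumar, H. Lang, and L. F. Yang. Approximate convex hull of data streams. *ICALP*, 2018.

[Cla95] K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *J. ACM* 42, 1995.

[GK19] M. Gohda and N. Kakimura. Online spectral approximation in random order streams. arXiv:1911.08800, 2019.

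[GW01] B. Gärtner and E. Welzl. A simple sampling lemma: analysis and applications in geometric optimization. *Discrete Comput. Geom.* 25, 2001.

[HR26] H. Huang and M. Rudelson. Hardness of approximation of centered convex bodies by polytopes. arXiv:2602.23034, 2026.

[HW95] D. P. Helmbold and M. K. Warmuth. On weak learning. *J. Comput. Syst. Sci.* 50, 1995.

[Joh48] F. John. Extremum problems with inequalities as subsidiary conditions. In *Studies and Essays Presented to R. Courant*, 1948.

[Kha96] L. G. Khachiyan. Rounding of polytopes in the real number model of computation. *Math. Oper. Res.* 21(2):307–320, 1996.

[KY05] P. Kumar and E. A. Yıldırım. Minimum-volume enclosing ellipsoids and core sets. *J. Optim. Theory Appl.* 126, 2005.

[MMO22] Y. Makarychev, N. S. Manoj, and M. Ovsiankin. Streaming algorithms for ellipsoidal approximation of convex polytopes. *COLT*, 2022.

[MMO23] Y. Makarychev, N. S. Manoj, and M. Ovsiankin. Near-optimal streaming ellipsoidal rounding for general convex polytopes. arXiv:2311.09460, 2023.

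[Nas19] M. Naszódi. Approximating a convex body by a polytope using the epsilon-net theorem. *Discrete Comput. Geom.* 61, 2019.

[Pis81] G. Pisier. Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle*, 1980–81.

[WY22] D. P. Woodruff and T. Yasuda. High-dimensional geometric streaming in polynomial space. *FOCS*, 2022.

[WY25] D. P. Woodruff and T. Yasuda. John ellipsoids via lazy updates. arXiv:2501.01801, 2025.
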